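\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=70pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\U}{\kw{U}}
\newcommand{\F}{\kw{F}}
\newcommand{\Nat}{\kw{Nat}}
\newcommand{\ret}{\kw{return}\,}
\newcommand{\thunk}{\kw{thunk}\,}
\newcommand{\force}{\kw{force}\,}
\newcommand{\fix}{\kw{fix}\,}
\newcommand{\op}{\kw{op}}
\newcommand{\seq}[3]{#1\ \kw{to}\ #2.\,#3}
\newcommand{\letv}[3]{\kw{let}\ #1\ \kw{be}\ #2.\,#3}
\newcommand{\casen}[4]{\kw{case}\ #1\ \kw{in}\ \{#2,\ \kw{succ}(#3)\Rightarrow #4\}}
\newcommand{\pmatch}[2]{\kw{pm}\ #1\ \kw{as}\ #2}
\newcommand{\Terms}{\mathit{Terms}}
\newcommand{\step}{\rightarrowtail}

\newcommand{\Tr}{\mathbb{A}}
\newcommand{\True}{\mathbf{T}}
\newcommand{\False}{\mathbf{F}}
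\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\Mod}{\mathcal{Q}}
\newcommand{\Gen}{\mathcal{V}}
\newcommand{\Pos}{\mathcal{V}^{+}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\Rel}{\mathrel{\mathcal{R}}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\sat}[2]{(#1\models #2)}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\stk}{\sqsubseteq^{\mathrm{st}}}

\title{A Direct Proof of Congruence for\\ Quantitative Logics of Effectful Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative modalities give rise to a logic of behavioural properties for
call-by-push-value programs with general recursion and algebraic effects.
Voorneveld showed that the preorders induced by this logic and by its
negation-free fragment are compatible, provided the modalities are leaf-monotone,
Scott tree continuous and decomposable. His proof goes through applicative
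bisimilarity and Howe's method. We give a short direct proof under the same
hypotheses. It consists of a context lemma for the logic, followed by one
induction on types. It uses no relators and no Howe closure, and it treats the
logics with and without negation together.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to compare two programs is to compare the properties they satisfy. For
programs with algebraic effects \cite{PP}, Simpson and Voorneveld \cite{SV}
express such properties using modalities on effect trees. Voorneveld \cite{V}
lets these modalities take values in a complete lattice, so that a formula can
measure a probability, a cost or a set of initial states. The main theorem of
that paper \cite[Theorem 4.12]{V} says that, under three conditions on the
modalities, the resulting behavioural preorders are \emph{compatible}: every term
constructor preserves them.

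The proof in \cite{V} is indirect. It builds a relator from the modalities,
establishes the laws of that relator, and identifies the preorders with
applicative similarity and bisimilarity \cite{Abramsky}. It then applies Howe's
method \cite{Howe}, following \cite{DGL,SV}. This requires a Howe closure, a
theory of matching frames, and a key lemma with thirteen cases. The logic with
negation needs a further argument about the transitive closure of the Howe
closure. To our knowledge, the existing proofs of this theorem and of its Boolean
relatives \cite{SV,Matache} all use Howe's method. Categorical accounts of the
method \cite{HL,GTU,Urbat} carry out the same construction once for a whole class
of languages.

In this paper we prove the theorem without that construction. Say that $M$ is
\emph{stack-below} $N$ if the effect tree of $M$ is observably below that of $N$
whenever both are run against the same stack. The proof has two steps.
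\begin{enumerate}
\item If $M$ is stack-below $N$, then replacing $M$ by $N$ inside any program can
only increase the value of any formula (Lemma~\ref{lem:context}). The reason is
that the abstract machine does the same thing for both programs until it reaches
the replaced term.
\item If $M$ is behaviourally below $N$, then $M$ is stack-below $N$
(Lemma~\ref{lem:types}). A stack can only interact with a computation of type
$\F A$ by receiving values of type $A$. The thunks in those values have smaller
types, so the first step applies to them by induction on types.
\end{enumerate}
The first step is proved by induction on formulas, and there negation is dealt
with by exchanging $M$ and $N$.

Several ingredients are borrowed. The first step is a context lemma in the
tradition of Milner \cite{Milner}. Its hypothesis, and the induction on
computation steps that treats holes uniformly, come from the CIU theorem of Mason
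and Talcott \cite{MT}. We use holes with arguments, as do Pitts \cite{Pitts} and
Sands \cite{Sands}. The formula in Lemma~\ref{lem:lift} is a variant of the one
in \cite[Lemmas 4.3 and 5.4]{V}. Context lemmas for the contextual preorder of a
language with effect trees appear in \cite{JSV}, where they are obtained from a
logical relation. Curzi and Pagani \cite{CP} use a context lemma in place of
Howe's method to show that probabilistic applicative bisimilarity, under head
reduction, is contained in contextual equivalence. Containment in a contextual
preorder does not by itself give compatibility. Our contribution is a context
lemma whose conclusion covers all formulas, together with the induction on types
that supplies its hypothesis. We take only definitions from \cite{V}, and prove
every lemma that we use.

Sections~\ref{sec:op} and~\ref{sec:logic} recall the language and the logic. In
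Section~\ref{sec:beh} we state the theorem and prove two lemmas about trees of
truth values. Section~\ref{sec:proof} contains the two steps above and the proof
of the theorem. Section~\ref{sec:bisim} recovers the result for applicative
bisimilarity, and Section~\ref{sec:disc} compares the two approaches.

\section{Operational semantics}\label{sec:op}

\subsection{The language}

The language is that of \cite{V}: simply-typed call-by-push-value \cite{Levy}
with natural numbers, recursion and a signature of effect operators. Value types
and computation types are
\[
A,B ::= \U C \mid \kw{1} \mid \Nat \mid \Sigma_{i\in I}A_i \mid A\times B,
\qquad\qquad
C ::= \F A \mid A\to C \mid \Pi_{i\in I}C_i,
\]
with $I$ finite. We call $\F A$ a \emph{producer type}. Figure~\ref{fig:terms}
lists the terms and their typing rules. We use $V,W$ for values, $M,N,K$ for
computations, and $P,Q$ for terms of either kind. Terms are always considered
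together with a type, and $\Terms(A)$ is the set of closed terms of type $A$. The
closed values of type $\Nat$ are the numerals $\overline{n}$.

Two features of the syntax matter below. Variables are values, never
computations. And whenever a constructor binds a variable in one of its
arguments, that argument is a computation.

\begin{figure}[t]
\centering\small
$\begin{array}{l|l|l}
\text{term} & \text{type} & \text{premises}\\ \hline
x & A & x:A \text{ is in the context}\\
* & \kw{1} & \\
\kw{zero},\ \ \kw{succ}(V) & \Nat & V:\Nat\\
\thunk M & \U C & M:C\\
(j,V) & \Sigma_{i\in I}A_i & j\in I,\ \ V:A_j\\
(V,W) & A\times B & V:A,\ \ W:B\\ \hline
\ret V & \F A & V:A\\
\lambda x.\,M & A\to C & x:A\vdash M:C\\
\langle M_i\rangle_{i\in I} & \Pi_{i\in I}C_i & M_i:C_i \text{ for each } i\\
\seq{M}{x}{N} & C & M:\F A,\ \ x:A\vdash N:C\\
M\cdot V & C & M:A\to C,\ \ V:A\\
M\cdot j & C_j & M:\Pi_{i\in I}C_i,\ \ j\in I\\
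\force V & C & V:\U C\\
\fix M & C & M:\U C\to C\\
\letv{x}{V}{M} & C & V:A,\ \ x:A\vdash M:C\\
\casen{V}{M}{x}{N} & C & V:\Nat,\ \ M:C,\ \ x:\Nat\vdash N:C\\
\pmatch{V}{\{(i,x).\,M_i\}_{i\in I}} & C & V:\Sigma_{i\in I}A_i,\ \ x:A_i\vdash M_i:C \text{ for each } i\\
\pmatch{V}{(x,y).\,M} & C & V:A\times B,\ \ x:A,\,y:B\vdash M:C\\
\op(M_1,\dots,M_m) & C & M_i:C \text{ for each } i\\
\op(V,M_1,\dots,M_m) & C & V:\Nat,\ \ M_i:C \text{ for each } i\\
\op(x.\,M) & C & x:\Nat\vdash M:C
\end{array}$
\caption{Values (above) and computations (below). The ambient context is left
implicit. Each operator of the signature has one of the three arities shown.}
\label{fig:terms}
\end{figure}

\subsection{Semantics}

A \emph{stack} $S:C\Rightarrow\F B$ is a list of closed frames which turns a
computation $M$ of type $C$ into a computation $S\{M\}$ of type $\F B$. The empty
stack is $\varepsilon:\F B\Rightarrow\F B$, with $\varepsilon\{M\}=M$. The other
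stacks are formed, in all well-typed ways, by pushing a frame:
\[
(S\circ \kw{to}\ x.\,N)\{M\}=S\{\seq{M}{x}{N}\},\qquad
(S\circ V)\{M\}=S\{M\cdot V\},\qquad
(S\circ j)\{M\}=S\{M\cdot j\}.
\]
A \emph{configuration} of type $\F B$ is a pair $(S,M)$ with
$S:C\Rightarrow\F B$ and $M:C$ closed. The machine has three rules that push a
frame and three that pop one:
\[
\begin{array}{l@{\qquad\quad}l}
(S,\seq{M}{x}{N})\step(S\circ\kw{to}\ x.\,N,\ M) &
(S\circ\kw{to}\ x.\,N,\ \ret V)\step(S,N[V/x])\\
(S,M\cdot V)\step(S\circ V,\ M) &
(S\circ V,\ \lambda x.\,M)\step(S,M[V/x])\\
(S,M\cdot j)\step(S\circ j,\ M) &
(S\circ j,\ \langle M_i\rangle_{i\in I})\step(S,M_j).
\end{array}
\]
In addition $(S,M)\step(S,M')$ whenever $M\rightsquigarrow M'$, where
\[
\begin{array}{l@{\qquad}l}
\casen{\kw{zero}}{M}{x}{N}\rightsquigarrow M &
\letv{x}{V}{M}\rightsquigarrow M[V/x]\\
\casen{\kw{succ}(V)}{M}{x}{N}\rightsquigarrow N[V/x] &
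\force(\thunk M)\rightsquigarrow M\\
\pmatch{(j,V)}{\{(i,x).\,M_i\}_{i\in I}}\rightsquigarrow M_j[V/x] &
\fix M\rightsquigarrow M\cdot\thunk(\fix M)\\
\pmatch{(V,W)}{(x,y).\,M}\rightsquigarrow M[V/x,W/y]. &
\end{array}
\]
A closed \emph{operator term} has a \emph{label} and a family of \emph{children}.
For $\op(M_1,\dots,M_m)$ and $\op(\overline{k},M_1,\dots,M_m)$ the labels are
$\op$ and $\op_k$, and the children are the $M_i$. For $\op(x.\,M)$ the label is
$\op$ and the children are the terms $M[\overline{k}/x]$ for $k\in\mathbb{N}$.

Let $TX$ be the set of \emph{effect trees} over a set $X$. These are possibly
infinite trees, built from the leaf $\bot$, leaves $\eta(x)$ for $x\in X$, and
nodes $o(t_i)_i$, where $o$ is a label and the family $(t_i)_i$ has the
corresponding arity. We write $t\leq r$ if $t$ arises from $r$ by replacing some
subtrees with $\bot$. Ascending chains have suprema. A function $f:X\to Y$
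induces a relabelling $f^*:TX\to TY$, and $\mu:TTX\to TX$ flattens a tree of
trees. Both preserve suprema of chains.

A configuration of type $\F B$ has an ascending chain of approximants in
$T(\Terms(B))$, given by $|S,K|_0=\bot$ and
\[
|S,K|_{n+1}=
\begin{cases}
\eta(V) & \text{if } (S,K)=(\varepsilon,\ret V),\\
|S',K'|_n & \text{if } (S,K)\step(S',K'),\\
o(|S,K_i|_n)_i & \text{if $K$ is an operator term with label $o$ and children $K_i$.}
\end{cases}
\]
We put $|S,K|=\bigsqcup_n|S,K|_n$ and $|M|=|\varepsilon,M|$.\footnote{The logic
only inspects trees at producer types, and we identify the leaf $\ret V$ with
$V$. We have corrected two evident misprints in Section 2 of \cite{V}: the
direction of $\leq$, and a missing index $n$ in the clause for $\op(x.\,M)$. The
conventions above are the ones used in the proofs of that paper.} The trees
$|S,K|$ satisfy the same three equations with the indices erased.

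\begin{lemma}\label{lem:machine}
Let $(S,M)$ be a configuration.
\begin{enumerate}
\item $|S,M|=|S\{M\}|$.
\item If $M:\F A$, then $|S,M|=\mu(f^*|M|)$, where $f(V)=|S,\ret V|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pushing rules take $(\varepsilon,S\{M\})$ to $(S,M)$, which gives (1). For
(2), let $(Z,K)$ be any configuration of type $\F A$, and let $SZ$ be $S$ with
the frames of $Z$ on top. By induction on $n$,
\[
|SZ,K|_n\leq\mu(f^*|Z,K|)\qquad\text{and}\qquad \mu(f^*|Z,K|_n)\leq|SZ,K|.
\]
Indeed, for $n=0$ the left-hand sides are $\bot$. If
$(Z,K)=(\varepsilon,\ret V)$, both inequalities hold by the definition of $f$.
Otherwise the same machine rule or operator clause applies to $(Z,K)$ and to
$(SZ,K)$, and we use the induction hypothesis. Now take suprema, with
$(Z,K)=(\varepsilon,M)$.
\end{proof}

\section{Quantitative Logic}\label{sec:logic}

Truth values form a complete lattice $(\Tr,\tle)$ with top $\True$ and bottom
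$\False$. We assume $\True\neq\False$, since otherwise all terms are equivalent
and there is nothing to prove. Negation is interpreted by an order-reversing
involution $\neg$ on $\Tr$. We fix a set $\Mod$ of \emph{modalities}, each
$q\in\Mod$ denoting a function $\den{q}:T\Tr\to\Tr$. A typical example is the
expected value of a tree of fair coin flips with leaves in $[0,1]$.

Formulas are typed and inductively generated. A closed term $P$ and a formula
$\phi$ of the same type determine a truth value $\sat{P}{\phi}$. The \emph{basic}
formulas are as follows, where each subformula has the evident type and $V$ in
$V\mapsto\phi$ is closed.
\[
\begin{array}{l@{\qquad}r@{\ =\ }l}
\Nat & \sat{V}{\{n\}} & \True \text{ if } V=\overline{n}, \text{ and } \False \text{ otherwise}\\
\Sigma_{i\in I}A_i & \sat{(k,V)}{(j,\phi)} & \sat{V}{\phi} \text{ if } k=j, \text{ and } \False \text{ otherwise}\\
A_1\times A_2 & \sat{(V_1,V_2)}{\pi_i\phi} & \sat{V_i}{\phi}\\
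\U C & \sat{V}{\langle\phi\rangle} & \sat{\force V}{\phi}\\
A\to C & \sat{M}{V\mapsto\phi} & \sat{M\cdot V}{\phi}\\
\Pi_{i\in I}C_i & \sat{M}{j\mapsto\phi} & \sat{M\cdot j}{\phi}\\
\F A & \sat{M}{q(\phi)} & \den{q}(|M|[\phi])
\end{array}
\]
Here $t[\phi]\in T\Tr$ is the tree $t$ with each leaf label $V$ replaced by
$\sat{V}{\phi}$.

At every type there are also \emph{connectives}. Countable disjunctions $\bigvee$
and conjunctions $\bigwedge$ denote suprema and infima. For $a\in\Tr$, the
constant $\kappa_a$ has value $a$. The threshold $\phi_{\tge a}$ has value
$\True$ at $P$ if $a\tle\sat{P}{\phi}$, and $\False$ otherwise. Finally,
$\sat{P}{\neg\phi}=\neg\sat{P}{\phi}$. Every connective except negation is
monotone in the values of its subformulas.

The set of all formulas is the \emph{general logic} $\Gen$. Those without
negation form the \emph{positive logic} $\Pos$, for which the involution is not
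needed.

\section{Behavioural equivalence}\label{sec:beh}

\begin{definition}
For $\Log\in\{\Gen,\Pos\}$ and closed terms $P,Q$ of the same type, we write
$P\pre_\Log Q$ if $\sat{P}{\phi}\tle\sat{Q}{\phi}$ for all $\phi\in\Log$ of that
type.
\end{definition}

From now on $\Log$ is either of the two logics, all formulas are taken from
$\Log$, and $\pre$ stands for $\pre_\Log$. Two open terms are related by the
\emph{open extension} of $\pre$ if every substitution of closed values for their
variables yields $\pre$-related terms. We call $\pre$ \emph{compatible} if its
open extension is preserved by each rule of Figure~\ref{fig:terms}: related
arguments give related terms.

\begin{lemma}\label{lem:easy}
If $\Log=\Gen$, then $\pre$ is symmetric. For both logics:
\begin{enumerate}
\item $\overline{n}\pre\overline{m}$ implies $n=m$.
\item $(j,V)\pre(k,W)$ implies $j=k$ and $V\pre W$.
\item $(V_1,V_2)\pre(W_1,W_2)$ implies $V_1\pre W_1$ and $V_2\pre W_2$.
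\item $V\pre W:\U C$ implies $\force V\pre\force W$.
\item $M\pre N$ implies $M\cdot V\pre N\cdot V$ at function types, and
$M\cdot j\pre N\cdot j$ at types $\Pi_{i\in I}C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For symmetry use the formulas $\neg\phi$. For the five items use, in order,
$\{n\}$; $(j,\kappa_\True)$ and $(j,\phi)$; $\pi_i\phi$; $\langle\phi\rangle$;
and $V\mapsto\phi$ and $j\mapsto\phi$.
\end{proof}

\subsection{Congruence properties}

The hypotheses of the theorem refer to the following preorder on $T\Tr$:
\[
t\preceq r\quad\iff\quad \den{q}(h^*t)\tle\den{q}(h^*r)
\ \text{ for all } q\in\Mod \text{ and all monotone } h:\Tr\to\Tr.
\]
Taking $h$ to be the identity, $t\preceq r$ implies $\den{q}(t)\tle\den{q}(r)$.
A function $H:T\Tr\to\Tr$ is \emph{saturated} if $t\preceq r$ implies
$H(t)\tle H(r)$.

\begin{definition}[\cite{V}]
A modality $q$ is \emph{leaf-monotone} if $\den{q}(t)\tle\den{q}(r)$ whenever $r$
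is obtained from $t$ by increasing the labels of leaves other than $\bot$. It is
\emph{Scott tree continuous} if
$\den{q}(\bigsqcup_n t_n)=\sup_n\den{q}(t_n)$ for every ascending chain. The set
$\Mod$ is \emph{decomposable} if, for all $t,r\in TT\Tr$,
\[
\bigl(\den{q}(H^*t)\tle\den{q}(H^*r)\text{ for all $q\in\Mod$ and all saturated $H$}\bigr)
\quad\Longrightarrow\quad \mu t\preceq\mu r.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 4.12]{V}}]\label{thm:main}
Suppose that $\Mod$ is decomposable and that its modalities are leaf-monotone and
Scott tree continuous. Then $\pre_{\Gen}$ and $\pre_{\Pos}$ are compatible, and
are therefore precongruences.
\end{theorem}

We assume these hypotheses until the end of Section~\ref{sec:proof}. Two facts
about $\preceq$ will be needed.

\begin{lemma}\label{lem:trees}
In $T\Tr$ we have:
\begin{enumerate}
\item $\bot\preceq t$.
\item If $a\tle b$, then $\eta(a)\preceq\eta(b)$.
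\item If $t_i\preceq r_i$ for all $i$, then $o(t_i)_i\preceq o(r_i)_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply continuity to the chain $\bot\leq h^*t\leq h^*t\leq\cdots$. Item
(2) follows from leaf-monotonicity. For (3), consider the double trees
$t=o(\eta(t_i))_i$ and $r=o(\eta(r_i))_i$. If $H$ is saturated, then
$H(t_i)\tle H(r_i)$ for all $i$, so $\den{q}(H^*t)\tle\den{q}(H^*r)$ by
leaf-monotonicity. Decomposability gives $\mu t\preceq\mu r$, which is the claim.
\end{proof}

Call $D:\Terms(A)\to\Tr$ \emph{monotone} if $V\pre W$ implies $D(V)\tle D(W)$.
For example, $V\mapsto\sat{V}{\phi}$ is monotone for every formula $\phi$.

\begin{lemma}\label{lem:lift}
If $M\pre N:\F A$ and $D:\Terms(A)\to\Tr$ is monotone, then
$D^*|M|\preceq D^*|N|$.
\end{lemma}
\begin{proof}
Since $h\circ D$ is monotone whenever $h$ is, it suffices to show
$\den{q}(D^*|M|)\tle\den{q}(D^*|N|)$. Let $X$ be the countable set of values
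labelling leaves of $|M|$ or $|N|$. We construct a formula $\delta$ that agrees
with $D$ on $X$. The required inequality is then
$\sat{M}{q(\delta)}\tle\sat{N}{q(\delta)}$.

Let $V,W\in X$ with $D(V)\ntrianglelefteq D(W)$. Then $V\not\pre W$, so some
formula $\psi$ has $a:=\sat{V}{\psi}\ntrianglelefteq\sat{W}{\psi}$. The formula
$\theta_{V,W}:=\psi_{\tge a}$ has value $\True$ at $V$ and $\False$ at $W$. Put
\[
\delta:=\bigvee_{V\in X}\Bigl(\kappa_{D(V)}\wedge
\bigwedge\{\theta_{V,W}\mid W\in X,\ D(V)\ntrianglelefteq D(W)\}\Bigr).
\]
Evaluate $\delta$ at $W\in X$. The disjunct indexed by $W$ has value $D(W)$. The
disjunct indexed by any $V$ has value at most $D(V)$, and has value $\False$
unless $D(V)\tle D(W)$. Hence $\sat{W}{\delta}=D(W)$.
\end{proof}

\section{Compatibility}\label{sec:proof}

\begin{definition}
For closed computations $M,N:C$, we write $M\stk N$ if
\[
|S,M|[\phi]\ \preceq\ |S,N|[\phi]
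\]
for all value types $B$, stacks $S:C\Rightarrow\F B$ and formulas $\phi$ of type
$B$. When $\Log=\Gen$ we also require the converse inequality, so that $\stk$,
like $\pre$, is symmetric in that case.
\end{definition}

\subsection{The context lemma}

Fix a context $\Gamma=x_1:A_1,\dots,x_k:A_k$ and a computation type $C$. Extend
the language with one new computation constructor, the \emph{hole}
$\Box(V_1,\dots,V_k)$, which has type $C$ when $V_i:A_i$ for each $i$. Terms of
the extended language are called \emph{templates}. A template may contain any
number of holes, including holes inside the arguments of holes. Substitution acts
on a hole by acting on its arguments.

Given a template $P$ and an ordinary term $\Gamma\vdash M:C$, the \emph{filling}
$P^M$ is the ordinary term defined by
\[
\Box(V_1,\dots,V_k)^M=M[V_1^M/x_1,\dots,V_k^M/x_k],
\]
and by letting $(-)^M$ commute with all other constructors. Filling preserves
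types. Since $M$ has no free variables outside $\Gamma$, structural induction on
$P$ shows that filling commutes with substitution:
\begin{equation}\label{eq:subst}
(P[V/y])^M=P^M[V^M/y].
\end{equation}
We form stacks and configurations from templates as before, and fill them
componentwise.

\begin{lemma}\label{lem:uniform}
Let $c=(S,K)$ be a template configuration in which $K$ is not itself a hole. Then
one of the following holds.
\begin{enumerate}
\item $c=(\varepsilon,\ret V)$ for a closed value template $V$.
\item There is a template configuration $d$ such that $c^M\step d^M$ for all $M$.
\item There are a label $o$ and closed templates $K_i$ such that, for all $M$,
$K^M$ is an operator term with label $o$ and children $K_i^M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Holes are computations, so every closed value template has an outer constructor
belonging to its type, and those of type $\Nat$ are numerals. If $K$ is an
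operator term, (3) follows from this and \eqref{eq:subst}. If $K$ is a $\ret$,
$\lambda$ or $\langle-\rangle$ term, then by typing either (1) holds or the top
frame of $S$ allows a popping rule. For every other outer constructor, a pushing
rule or a $\rightsquigarrow$ rule applies to $c$. Both sides of each machine rule
are built from its metavariables using only constructors and substitution.
Filling commutes with these, so it sends an instance $c\step d$ of a rule to an
instance $c^M\step d^M$ of the same rule.
\end{proof}

\begin{lemma}[Context lemma]\label{lem:context}
Let $\Gamma\vdash M,N:C$, and suppose that
$M[\vec V/\vec x]\stk N[\vec V/\vec x]$ for all closed values $\vec V:\Gamma$.
Then $P^M\pre P^N$ for every closed template $P$, of any type.
\end{lemma}
\begin{proof}
We show $\sat{P^M}{\phi}\tle\sat{P^N}{\phi}$ by induction on $\phi$, for all $P$
and all pairs $M,N$ satisfying the hypothesis.

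The monotone connectives are immediate. Negation occurs only when $\Log=\Gen$. In
that case the pair $N,M$ also satisfies the hypothesis, and we use the induction
hypothesis for that pair. For $\{n\}$, the template $P$ is a numeral, so
$P^M=P^N$. For $(j,\psi)$ and $\pi_i\psi$, the template $P$ is an injection or a
pair, and we use the induction hypothesis on the relevant component (if the
injection has a tag other than $j$, both sides are $\False$). For
$\langle\psi\rangle$, $V\mapsto\psi$ and $j\mapsto\psi$, we use it on the
templates $\force P$, $P\cdot V$ and $P\cdot j$.

It remains to treat $\phi=q(\psi)$, at a type $\F B$. We claim that for all $n$
and all template configurations $c$ of type $\F B$,
\begin{equation}\label{eq:claim}
|c^M|_n[\psi]\ \preceq\ |c^N|[\psi].
\end{equation}
This suffices, because continuity and \eqref{eq:claim} for $c=(\varepsilon,P)$
give
\[
\sat{P^M}{q(\psi)}=\sup_n\den{q}(|\varepsilon,P^M|_n[\psi])
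\tle\den{q}(|P^N|[\psi])=\sat{P^N}{q(\psi)}.
\]

We prove \eqref{eq:claim} by induction on $n$. The case $n=0$ is
Lemma~\ref{lem:trees}(1). For $n+1$, let $c=(S,K)$, and suppose first that $K$ is
not a hole. There are three cases, by Lemma~\ref{lem:uniform}.
\begin{enumerate}
\item If $c=(\varepsilon,\ret V)$, the two trees are $\eta\sat{V^M}{\psi}$ and
$\eta\sat{V^N}{\psi}$. Use the outer induction hypothesis for $\psi$, and
Lemma~\ref{lem:trees}(2).
\item If $c^M\step d^M$ and $c^N\step d^N$, the two trees are $|d^M|_n[\psi]$ and
$|d^N|[\psi]$. Use the inner induction hypothesis.
\item In the operator case, the two trees are $o(|S^M,K_i^M|_n[\psi])_i$ and
$o(|S^N,K_i^N|[\psi])_i$. Use the inner induction hypothesis and
Lemma~\ref{lem:trees}(3).
\end{enumerate}
Now suppose $K=\Box(\vec V)$. Fill just this outermost hole with $M$, which gives
the closed template $K_0:=M[\vec V/\vec x]$. By \eqref{eq:subst},
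\[
K_0^M=K^M,\qquad K_0^N=M[\vec V^N/\vec x],\qquad K^N=N[\vec V^N/\vec x].
\]
As $M$ is a computation, it is not a variable. So $K_0$ has the same outer
constructor as $M$, and is not a hole. Therefore
\[
|S^M,K^M|_{n+1}[\psi]\ =\ |S^M,K_0^M|_{n+1}[\psi]
\ \preceq\ |S^N,K_0^N|[\psi]\ \preceq\ |S^N,K^N|[\psi].
\]
The first inequality is the case of \eqref{eq:claim} just proved, applied to
$(S,K_0)$. The second is the hypothesis on $M$ and $N$, applied to the values
$\vec V^N$ and the stack $S^N$.
\end{proof}

\subsection{Induction on types}

\begin{lemma}\label{lem:types}
For all value types $A$ and computation types $C$:
\begin{enumerate}
\item[(a)] If $V\pre W:A$, then $P[V/x]\pre P[W/x]$ for every term $P$, of any
type, in the context $x:A$.
\item[(b)] If $M\pre N:C$, then $M\stk N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) and (b) together by structural induction on the type, using
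Lemma~\ref{lem:easy} throughout. When $\Log=\Gen$ the relation $\pre$ is
symmetric, so in (b) it is always enough to prove
$|S,M|[\phi]\preceq|S,N|[\phi]$.

\emph{Types $\kw{1}$ and $\Nat$.} Here $V=W$.

\emph{Type $\Sigma_{i\in I}A_i$.} We have $V=(j,V')$ and $W=(j,W')$ with
$V'\pre W'$. Apply (a) for $A_j$ to the term $P[(j,y)/x]$.

\emph{Type $A_1\times A_2$.} We have $V=(V_1,V_2)$ and $W=(W_1,W_2)$ with
$V_i\pre W_i$. By (a) for $A_1$ and $A_2$,
\[
P[(V_1,V_2)/x]\pre P[(W_1,V_2)/x]\pre P[(W_1,W_2)/x].
\]

\emph{Type $\U C$.} We have $V=\thunk M$ and $W=\thunk N$ with
$\force V\pre\force W$. By (b) for $C$, $\force V\stk\force W$. Since
$|S,\force V|=|S,M|$ and $|S,\force W|=|S,N|$ for every $S$, this says that
$M\stk N$. Apply Lemma~\ref{lem:context}, with $\Gamma$ empty, to the template
$P[\thunk\Box()/x]$.

\emph{Types $A\to C$ and $\Pi_{i\in I}C_i$.} A stack accepting $A\to C$ has the
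form $S\circ V$. We have $|S\circ V,M|=|S,M\cdot V|$, and likewise for $N$. So we
can apply (b) for $C$ to $M\cdot V\pre N\cdot V$. For $\Pi_{i\in I}C_i$, argue in
the same way with $j$ in place of $V$.

\emph{Type $\F A$.} Given $S:\F A\Rightarrow\F B$ and a formula $\phi$ of type
$B$, define $g:\Terms(A)\to T\Tr$ by
\[
g(V):=|S\{\ret V\}|[\phi].
\]
By Lemma~\ref{lem:machine}, $|S,M|[\phi]=\mu(g^*|M|)$ and
$|S,N|[\phi]=\mu(g^*|N|)$.

Suppose $V\pre W:A$. Applying (a) for $A$ to the term $S\{\ret x\}$ gives
$S\{\ret V\}\pre S\{\ret W\}$. Then Lemma~\ref{lem:lift}, with
$D=\sat{-}{\phi}$, gives $g(V)\preceq g(W)$. It follows that $H\circ g$ is
monotone for every saturated $H$. We use Lemma~\ref{lem:lift} again, now for
$M\pre N$ and $D=H\circ g$, and obtain
\[
\den{q}(H^*(g^*|M|))\tle\den{q}(H^*(g^*|N|))
\qquad\text{for all $q\in\Mod$ and all saturated $H$.}
\]
By decomposability, $\mu(g^*|M|)\preceq\mu(g^*|N|)$, as required.
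\end{proof}

In the last case $B$ may be larger than $A$. This causes no circularity. The
induction is on the type of the terms being exchanged, and neither (a) nor the
context lemma restricts the type of the surrounding program.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rules without arguments are covered by reflexivity. Take any other constructor
$\kw{c}$, and two lists of arguments related by the open extension of $\pre$.
After substituting closed values for the ambient context, the only variables left
free in an argument are those bound there by $\kw{c}$. There are finitely many
arguments, so by transitivity we may assume that the lists differ in a single
position.

If that position holds values, then $\kw{c}$ binds nothing in it, and we have
closed values $V\pre W$. Apply Lemma~\ref{lem:types}(a) to the term
$\kw{c}(\dots,x,\dots)$, with $x$ fresh.

If it holds computations $\Gamma\vdash M,N:C$, where $\Gamma$ lists the bound
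variables $\vec x$, then $M[\vec V/\vec x]\pre N[\vec V/\vec x]$ for all closed
$\vec V:\Gamma$. By Lemma~\ref{lem:types}(b) these instances are also related by
$\stk$. Apply Lemma~\ref{lem:context} to the closed template
$\kw{c}(\dots,\Box(\vec x),\dots)$.
\end{proof}

\section{Applicative Bisimilarity}\label{sec:bisim}

The proof above makes no use of simulations. For completeness, we show how their
compatibility follows from it. The argument in this section is that of
\cite[Theorems 5.6 and 5.7]{V}.

For a type-respecting relation $\mathcal{R}$ on closed terms and a function
$h:\Terms(A)\to\Tr$, let $h_{\mathcal{R}}(W):=\sup\{h(V)\mid V\Rel W\}$. Call
$\mathcal{R}$ an \emph{applicative $\Mod$-simulation} if it satisfies items
(1)--(5) of Lemma~\ref{lem:easy} in place of $\pre$, and if $M\Rel N:\F A$
implies
\begin{equation}\label{eq:sim}
\den{q}(h^*|M|)\tle\den{q}((h_{\mathcal{R}})^*|N|)\qquad\text{for all $q$ and $h$.}
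\end{equation}
\emph{Similarity} is the largest such relation, and \emph{bisimilarity} is the
largest symmetric one.

\begin{theorem}
If the modalities are leaf-monotone, then $\pre_{\Pos}$ is similarity and
$\pre_{\Gen}$ is bisimilarity. Hence both relations are compatible under the
hypotheses of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:easy} and~\ref{lem:lift} need no hypothesis on $\Mod$. Since
$\pre$ is a preorder, $h_{\pre}$ is monotone and lies pointwise above $h$. So
leaf-monotonicity and Lemma~\ref{lem:lift} give \eqref{eq:sim} for $\pre$. By
Lemma~\ref{lem:easy}, $\pre$ is a simulation, and is symmetric if $\Log=\Gen$.

Conversely, let $\mathcal{R}$ be a simulation, symmetric if $\Log=\Gen$. We show
by induction on $\phi$ that $P\Rel Q$ implies $\sat{P}{\phi}\tle\sat{Q}{\phi}$.
The monotone connectives are immediate, negation uses symmetry, and the basic
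formulas other than $q(\psi)$ use items (1)--(5). For $q(\psi)$, take
$h=\sat{-}{\psi}$. The induction hypothesis says that $h_{\mathcal{R}}$ lies
pointwise below $h$, so \eqref{eq:sim} and leaf-monotonicity finish the proof.
\end{proof}

\section{Discussions}\label{sec:disc}

We have proved the congruence theorem of \cite{V} for the full language, for both
logics, and with its hypotheses unchanged. Decomposability is used twice: for
operator nodes in Lemma~\ref{lem:trees}, and for producer types in
Lemma~\ref{lem:types}. The proof never uses sequentiality, the stronger property
satisfied by the running examples of \cite{V}.

The saving comes from exchanging one pair of terms at a time. Howe's method
replaces subterms by related ones everywhere at once, so the two programs being
compared need not have the same shape. Their evaluations must then be realigned
at every step, using relator composition and a case analysis of the term
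constructors. The two fillings of a template have the same shape by construction,
and Lemma~\ref{lem:uniform} treats all machine rules together. In particular,
$\kw{fix}$ needs no argument of its own. Moreover, the Howe closure of a
symmetric relation need not be symmetric, which is why bisimilarity requires the
transitive closure argument. The statement of Lemma~\ref{lem:context} can simply
be applied in both directions.

The price is that Lemma~\ref{lem:types} depends on types being well-founded. The
context lemma involves no induction on types, but our proof as a whole does not
cover the extensions with recursive or polymorphic types mentioned at the end of
\cite{V}. For such languages Howe's method remains the more flexible tool.

\end{document}
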